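\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}{Example}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Hc}{\mathcal{H}}

\begin{document}

\title{The quasi-transitive graphs \\ of a minor-closed class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the locally finite quasi-transitive graphs that exclude a finite minor. This class contains all the locally finite planar vertex-transitive graphs, whatever their accumulation points. We describe each of its members by a finite object, a \emph{gluing scheme}, from which isomorphism and minor containment can be decided. It follows that the quasi-transitive graphs of any proper minor-closed class can be enumerated by an algorithm, each exactly once. We also decide which of them are Cayley graphs, and of which groups.
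\end{abstract}

\section*{Introduction}

A graph is \emph{quasi-transitive} if its automorphism group has finitely many orbits on the vertices, and \emph{transitive} if it has only one. In this paper such graphs are always connected and locally finite. Given their symmetry, one may hope to describe them by a finite amount of data. This fails in general, since there are already uncountably many Cayley graphs of degree four~\cite{Bow}. We show that it can be done effectively as soon as one finite minor is excluded.

The finite planar transitive graphs were determined by Fleischner and Imrich~\cite{FI}. Renault~\cite{Ren} enumerated, for each degree, the transitive graphs that are \emph{TLF-planar}, that is, can be drawn in the plane with no accumulation point of vertices. He also decided which of them are Cayley graphs, and he proposed two extensions: to several orbits of vertices, and to several accumulation points. For Cayley graphs, accumulation points were handled by Georgakopoulos~\cite{GeoCubic} in degree three, and by Georgakopoulos and Hamann~\cite{GH} in all degrees. Their enumeration goes through group presentations, so it does not reach the transitive graphs that are not Cayley graphs.

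On the structural side, planar quasi-transitive graphs are built from finite and one-ended pieces~\cite{Dun,HLMR,Gio}. Esperet, Giocanti and Legrand-Duchesne~\cite{EGL} reduced the graphs with an excluded minor to the planar ones. These theorems are our starting point. An enumeration requires more: one has to know which gluings of pieces stay in a given class, and when two gluings give the same graph.

In this paper we answer both questions algorithmically. A graph is represented by a \emph{gluing scheme}, from which all its balls can be computed. Our main result is:

\medskip
\noindent\textbf{Theorem~\ref{thm:enum} (Enumeration)} \textit{Given a non-empty finite set $\Hc$ of finite graphs, one can enumerate the quasi-transitive graphs with no minor in $\Hc$, each exactly once up to isomorphism, along with a full gluing scheme for each. The enumeration can be restricted to the transitive graphs of any given degree.}
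\medskip

For $\Hc=\{K_5,K_{3,3}\}$ this gives both extensions of Renault's theorem. Every proper minor-closed class is defined by a finite set $\Hc$~\cite{RS20}, and the only other minor-closed class is that of all graphs, where no enumeration exists. So the theorem covers every minor-closed class for which it can hold. Cayley checking extends to the same range:

\medskip
\noindent\textbf{Corollary~\ref{cor:cayley} (Cayley checking)} \textit{Given a full gluing scheme, one can decide whether its graph is a Cayley graph, and compute a finite list of presentations of all the groups having it as a Cayley graph.}
\medskip

Two intermediate results have their own interest. Theorem~\ref{thm:minor} decides whether a given finite graph is a minor of the graph of a scheme. Theorem~\ref{thm:rigid} implies that every minor-excluded quasi-transitive graph $\Gamma$ is \emph{local-to-global rigid}, with a computable radius: it covers every connected graph that has the same balls of that radius. Such rigidity was proved for one-ended planar transitive graphs by Georgakopoulos~\cite{GeoCover}. De la Salle and Tessera~\cite{ST} proved it for quasi-trees among other classes, and showed that it fails in general.

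Several of our tools adapt known ideas. Gluing schemes are a finite form of the tree amalgamations of~\cite{Moh,HLMR}. Coverings are built from local charts as in~\cite{GeoCover,ST}. Folios come from~\cite{RS13}, and our routing lemma follows the principle of~\cite{RS7} that, given enough room, only topology obstructs disjoint paths.

\section{Minor-excluded quasi-transitive graphs}

Graphs are simple unless stated otherwise. The \emph{ball} $B(v,n)$ is the subgraph induced by the vertices at distance at most $n$ from $v$, rooted at $v$. A graph is \emph{$n$-locally $\Gamma$} if each of its balls of radius $n$ is isomorphic to a ball of radius $n$ of $\Gamma$. A connected graph is \emph{$r$-simply connected} if every connected covering of it in which the closed walks of length at most $r$ lift to closed walks is an isomorphism. We write $K_\infty$ for the countable clique. A property is \emph{semi-decidable} if some algorithm stops exactly when it holds. \emph{Compactness} refers to K\"onig's lemma.

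Consider a tree-decomposition of $\Gamma$, with tree $T$ and bags $V_t$. An edge $st$ of $T$ has the \emph{adhesion set} $V_s\cap V_t$. It induces a \emph{separation} of the other vertices into two sides, which is \emph{proper} if both sides are non-empty. The \emph{part} at $t$ is $\Gamma[V_t]$. The \emph{torso} is obtained from the part by making a clique of each adhesion set at $t$. We write $E_t$ for the set of oriented edges of $T$ leaving $t$.

Let a group $A$ act quasi-transitively on $\Gamma$. An \emph{$A$-decomposition} is a tree-decomposition with finite non-empty adhesion sets, together with an action of $A$ on $T$ that has finitely many orbits of edges and satisfies $V_{at}=aV_t$. The adhesion sets then have bounded diameter, so the torsos are connected and locally finite. The stabilizer $A_t$ is quasi-transitive on the torso at $t$. Indeed, the vertices of $V_t$ that lie in adhesion sets fall into finitely many $A_t$-orbits, and an element of $A$ that maps one of the remaining vertices to another must fix~$t$.

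\begin{thm}[Known results]\label{thm:known}
Let $A$ act quasi-transitively on $\Gamma$.
\begin{enumerate}
\item[(a)] If $\Gamma$ has no $K_\infty$ minor, it has an $A$-decomposition whose torsos are finite or planar~\cite[Theorem 4.1]{EGL}.
\item[(b)] If $\Gamma$ is planar, it has an $A$-decomposition whose torsos are finite, or planar and $3$-connected (blocks, then Tutte's decomposition~\cite{DSS}; see also \cite[Section 3]{EGL}).
\item[(c)] If $\Gamma$ is planar and $3$-connected, it has an $A$-decomposition whose parts are connected, and finite or one-ended~\cite{Gio}.
\item[(d)] If $\Gamma$ is planar and $3$-connected, then $\Aut(\Gamma)$ has finite vertex stabilizers~\cite{Imr}. If $\Gamma$ is also one-ended, it can be drawn without accumulation points in the Euclidean or hyperbolic plane so that its automorphisms extend to isometries~\cite{Bab}.
\item[(e)] A finitely generated group quasi-isometric to a planar graph is virtually a free product of free groups and surface groups~\cite[Corollary D]{Mac}.
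\end{enumerate}
\end{thm}

In (a) and (b), the number of orbits of edges is finite because the separations are tight and of bounded order~\cite[Corollary 4.3]{TW}.

From now on a \emph{surface group} is the fundamental group of a closed orientable surface of positive genus. We call a group \emph{basic} if it is finite or has a surface subgroup of finite index. By (e), a group that acts quasi-transitively and with finite stabilizers on a one-ended planar graph is basic.

\begin{lem}[Pruning]\label{lem:prune}
The tree of an $A$-decomposition of an infinite graph has an invariant subtree which is still an $A$-decomposition and has only proper separations. When all separations are proper, every vertex lies in finitely many bags, and an automorphism $g$ of $T$ with $V_{gt}=V_t$ for all $t$ is trivial.
\end{lem}

\begin{proof}
Call a component of $T-e$ \emph{small} if its bags are contained in the adhesion set of $e$. The adhesion sets have bounded size and the graph is infinite. So two small components cannot cover $T$, and hence they are nested or disjoint. Likewise they form no infinite increasing chain, as its union would be $T$. Deleting the maximal small components leaves the required subtree.

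Given a proper separation, choose a vertex on each side and a bag containing each of them. Every edge that induces the separation lies on the path of $T$ between these two bags. These edges thus form a finite linearly ordered set, which $g$ must fix pointwise. Finally, a vertex lies in finitely many distinct adhesion sets, as these have bounded diameter. Each of them is the separator of finitely many separations.
\end{proof}

\begin{lem}[Decomposition]\label{lem:decomp}
Let $\Gamma$ be infinite and quasi-transitive, with no $K_\infty$ minor, and let $A=\Aut(\Gamma)$.
\begin{enumerate}
\item[(i)] $\Gamma$ has an $A$-decomposition whose torsos are finite, or planar and $3$-connected.
\item[(ii)] $\Gamma$ has an $A$-decomposition with proper separations and no inverted edge such that, for every $t$, the group $A(t)$ induced by $A_t$ on $V_t\sqcup E_t$ is basic and has finite stabilizers on $V_t$.
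\end{enumerate}
\end{lem}

\begin{proof}
We first refine an $A$-decomposition at the orbit of a node $t$ with infinite bag, given an $A_t$-decomposition $T_t$ of its torso. Subdivide every edge of $T_t$ by a node whose bag is the adhesion set, so that no edge is inverted. The adhesion set of $e\in E_t$ is a clique of the torso. By Lemma~\ref{lem:prune}, the nodes of the pruned subtree of $T_t$ whose bags contain this clique form a finite non-empty subtree. So the stabilizer of $e$ fixes one of them. Replace $t$ by $T_t$, attach $e$ to that node, and transport these choices by $A$. The result is an $A$-decomposition whose new infinite torsos are those of $T_t$.

Refining (a) by (b) proves (i). Refine again by (c). Each infinite bag $V_t$ now induces a one-ended subgraph of a $3$-connected planar torso. By (d), the group induced on $V_t$ has finite stabilizers, so it is basic.

Subdivide every edge as above. Then identify two of the subdividing nodes whenever they have the same bag and a common neighbor. This replaces edge-disjoint subtrees by stars, so we still have an $A$-decomposition, with no inverted edge. Finally, prune. If $V_t$ is infinite, the edges of $E_t$ have distinct adhesion sets, so $A(t)$ is the group induced on $V_t$. If $V_t$ is finite, then so is $E_t$ by Lemma~\ref{lem:prune}, and $A(t)$ is finite.
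\end{proof}

\section{Gluing schemes}

\subsection{Pieces and frames}

A \emph{piece} is a non-empty graph, not necessarily connected, with an action of a basic group that has finite vertex stabilizers and finitely many orbits of vertices and edges. A \emph{gluing scheme} $\Sc$ consists of:
\begin{itemize}
\item finitely many pieces $(P_i,A_i)$;
\item a finite set of \emph{colors}, with an involution $c\mapsto\bar c$ without fixed point;
\item for each color $c$, an index $i(c)$, a finite subgroup $F_c\le A_{i(c)}$, and a non-empty tuple $x_c$ of distinct vertices of $P_{i(c)}$ whose entries are permuted by $F_c$.
\end{itemize}
The tuples $x_c$ and $x_{\bar c}$ must have the same length, and $F_c$ and $F_{\bar c}$ must induce the same group of permutations of the positions. The cosets $aF_c$ are the \emph{ports} of color $c$ of $P_{i(c)}$.

The graph $\Gamma=\Gamma(\Sc)$ is built from a copy of $P_1$. At each unused port $aF_c$ of a copy, choose the representative $a$, and glue a new copy of $P_{i(\bar c)}$ by its port $F_{\bar c}$, identifying $ax_c$ with $x_{\bar c}$. Repeat indefinitely, and merge parallel edges. The copies are the nodes of a tree $T$. We impose three \emph{standing conditions} on schemes: every piece occurs, $\Gamma$ is connected, and each vertex lies in finitely many copies.

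A \emph{frame} of type $i$ is a pair $f=(t,a)$, where $t$ is a copy of $P_i$ and $a\in A_i$. Put $fb=(t,ab)$ for $b\in A_i$. For $y\in V(P_i)$, let $f(y)$ be the vertex $ay$ of the copy $t$. Two frames $f=(t,a)$ and $f'=(t',a')$ are \emph{linked}, $f\sim_c f'$, if the port $aF_c$ of $t$ is glued to the port $a'F_{\bar c}$ of $t'$ and $f(x_c)=f'(x_{\bar c})$.

More generally, an \emph{$\Sc$-structure} consists of a graph $X$, a set of frames of each type $i$ with a right action of $A_i$, a homomorphism $y\mapsto\xi(y)$ from $P_i$ to $X$ for each frame $\xi$ of type $i$, and relations $\sim_c$ between the frames of types $i(c)$ and $i(\bar c)$, such that:
\begin{enumerate}
\item[(S1)] $(\xi a)(y)=\xi(ay)$;
\item[(S2)] each frame $\xi$ of type $i(c)$ satisfies $\xi\sim_c\xi'$ for some $\xi'$, and $\sim_{\bar c}$ is the converse of $\sim_c$;
\item[(S3)] if $\xi\sim_c\xi'$, then $\xi(x_c)=\xi'(x_{\bar c})$, and $\xi a\sim_c\xi'a'$ whenever $a\in F_c$ and $a'\in F_{\bar c}$ induce the same permutation.
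\end{enumerate}
Morphisms are maps on vertices and frames that preserve all of this. The graph $\Gamma$ with its frames is an $\Sc$-structure $\Gamma^+$. We write $G$ for its automorphism group.

\begin{lem}[Extension]\label{lem:ext}
Let $p$ map the frames over a subtree of $T$ to the frames of an $\Sc$-structure, preserving types, actions and links. Then $p$ extends to a morphism defined on $\Gamma^+$. Every endomorphism of $\Gamma^+$ belongs to $G$.
\end{lem}

\begin{proof}
The frames at a node form one free orbit, so the image of one of them can be chosen freely and determines the others. All the links across an edge of $T$ arise from any one of them by (S3). To extend $p$ across an edge, take one link $f\sim_c f'$ and use (S2) to choose $p(f')$ with $p(f)\sim_c p(f')$. Once $p$ is defined on all frames, put $p(f(y))=p(f)(y)$. This is well defined by (S1) and (S3).

An endomorphism maps each copy isomorphically onto a copy, bijectively on frames and ports. It induces a locally bijective map $T\to T$, which is an automorphism since $T$ is a tree. So the endomorphism is invertible.
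\end{proof}

The lemma does not use the standing conditions. It shows that $G$ is transitive on the frames of each type and on the linked pairs of each color. In particular $\Gamma$ is quasi-transitive.

Fix a finite symmetric generating set $\Sigma_i$ of $A_i$ and a set $Y_i$ of representatives of its vertex orbits. We regard an $\Sc$-structure as a labeled graph. Its elements are the vertices of $X$ and the frames, the latter labeled by their types. Its arcs are the edges of $X$, the links labeled by their colors, the arcs $\xi\to\xi a$ labeled $a\in\Sigma_i$, and the arcs $\xi\to\xi(y)$ labeled $y\in Y_i$. Morphisms are then the label-preserving homomorphisms, and $\Gamma^+$ is connected and locally finite.

\begin{lem}[Effectivity]\label{lem:eff}
The gluing schemes can be enumerated. Given a scheme, one can:
\begin{enumerate}
\item[(i)] compute the balls of $\Gamma^+$, and decide whether a finite partial map of $\Gamma^+$ extends to an element of $G$;
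\item[(ii)] compute $\ell$ such that every labeled graph that is $\ell$-locally $\Gamma^+$ is an $\Sc$-structure;
\item[(iii)] compute $r$ such that $\Gamma$ is $r$-simply connected.
\end{enumerate}
\end{lem}

\begin{proof}
A finite group is given by its table. An infinite basic group is given by a finite presentation, the coset table of a subgroup of finite index, and Tietze moves from the Reidemeister--Schreier presentation of this subgroup to the standard presentation of a surface group. Such data can be enumerated, and they solve the word problem uniformly. A piece is given by the stabilizers of the vertices in $Y_i$ and by representatives of the orbits of edges.

The standing conditions are semi-decidable. Whether every piece occurs is read from the colors. The copies containing a vertex form a locally finite subtree of $T$, which we explore, and by transitivity on frames finitely many vertices suffice. Finally, $\Gamma$ is connected if and only if, for one frame $f$ of each type $i$, the vertices $(fa)(y)$ with $a\in\Sigma_i\cup\{1\}$ and $y\in Y_i$ are joined by paths.

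(i) The balls are computed from the construction. Given a non-empty partial map, take a finite subtree $T'$ of $T$ whose copies carry its domain. An element of $G$ is determined over $T'$ by the images of one frame per node. It preserves distances, so the partial map leaves finitely many candidates for these images. We test each candidate on one link per edge of $T'$ and on the prescribed values, and apply Lemma~\ref{lem:ext}.

(ii) The arcs labeled by $\Sigma_i$ define an action as soon as each frame has one outgoing arc for each generator and the relators give closed walks. The formula $\xi(ay)=(\xi a)(y)$, for $y\in Y_i$, defines a homomorphism as soon as it is consistent on the finite stabilizer of $y$ and sends the representative edges to edges. Together with (S2) and (S3), these are finitely many conditions, each visible in a ball of computable radius.

(iii) \emph{Anchor} each vertex at itself, and each frame $f$ of type $i$ at $f(y_i)$, for a fixed $y_i\in Y_i$. Compute $D\ge1$ such that adjacent elements of $\Gamma^+$ have anchors at distance at most $D$ in $\Gamma$, and put $r=(2\ell+1)D$. Let $X\to\Gamma$ be a connected covering in which the closed walks of length at most $r$ lift to closed walks. Form the pairs of an element of $\Gamma^+$ and a lift of its anchor, and lift each arc along a shortest path between its anchors. This gives a covering $X^+\to\Gamma^+$ in which the closed walks of length at most $2\ell+1$ lift to closed walks. By (ii), $X^+$ is an $\Sc$-structure. By Lemma~\ref{lem:ext} there is a morphism $\Gamma^+\to X^+$, and its composite with the projection is an automorphism. So $X\to\Gamma$ has a section, and it is an isomorphism.
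\end{proof}

\subsection{Example of construction}

\begin{exm}
Take the single piece $K_{2,3}$ with its automorphism group, and two colors $c,\bar c$. Let $x_c$ be a vertex of the small side and $x_{\bar c}$ a vertex of the large side, with $F_c$ and $F_{\bar c}$ their stabilizers. Each vertex of $\Gamma$ lies in two blocks, once on each side, and $\Gamma$ is planar and transitive of degree $5$.

It is not TLF-planar, because in any drawing of a block some vertex is enclosed by a $4$-cycle, together with the infinite branch attached to it. Orienting each edge from the small side of its block to the large side gives an invariant orientation with out-degree $3$ and in-degree $2$. So $\Gamma$ is not a Cayley graph either, and it appears in neither of the enumerations \cite{Ren,GH}.
\end{exm}

\subsection{Realization}

A scheme is \emph{full} if the restriction map $G\to\Aut(\Gamma)$ is bijective.

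\begin{thm}[Existence]\label{thm:exist}
Every quasi-transitive graph $\Gamma$ with no $K_\infty$ minor is isomorphic to the graph of a full scheme.
\end{thm}

\begin{proof}
If $\Gamma$ is finite, take the single piece $(\Gamma,\Aut(\Gamma))$ and no color. Otherwise take the decomposition of Lemma~\ref{lem:decomp}(ii) and representatives $t_i$ of the orbits of nodes. Put $P_i=\Gamma[V_{t_i}]$ and $A_i=A(t_i)$.

The colors are the orbits of oriented edges of the tree, and the involution is reversal. For each color $c$, choose an edge $e_c$ of that color leaving a representative $t_{i(c)}$, and let $F_c$ be its stabilizer in $A_{i(c)}$. Order the adhesion sets of these edges into tuples so that some automorphism maps $e_c$ to the reverse of $e_{\bar c}$ and $x_c$ to $x_{\bar c}$. Then $F_c$ and $F_{\bar c}$ both induce the permutation group given by the stabilizer of $e_c$ in $\Aut(\Gamma)$. The ports of $P_i$ correspond to the edges in $E_{t_i}$.

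We make $\Gamma$ an $\Sc$-structure. A frame of type $i$ is the restriction of an automorphism of $\Gamma$ to $V_{t_i}\sqcup E_{t_i}$, and $A_i$ acts by composition. Put $\xi\sim_c\xi'$ when $\xi(e_c)$ is the reverse of $\xi'(e_{\bar c})$ and $\xi(x_c)=\xi'(x_{\bar c})$. Then (S1)--(S3) hold. Lemma~\ref{lem:ext} gives a morphism from $\Gamma(\Sc)^+$ to this structure. It maps copies isomorphically onto parts and is locally bijective between the two trees, so it is an isomorphism. The standing conditions follow, using Lemma~\ref{lem:prune}.

Every automorphism of $\Gamma$ acts on this structure, so $G\to\Aut(\Gamma)$ is onto. An element of its kernel acts trivially on the tree by Lemma~\ref{lem:prune}. It then fixes every frame, since a frame is determined by its values on vertices and on edges of the tree.
\end{proof}

\section{Local invariants}

\subsection{Balls}

\begin{thm}[Local rigidity]\label{thm:rigid}
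Fullness is semi-decidable. Given a full scheme $\Sc$ and $r\ge1$, one can compute $R$ with the following property. Every connected graph $X$ that is $R$-locally $\Gamma=\Gamma(\Sc)$ admits a covering $\Gamma\to X$ which restricts to an isomorphism on each ball of radius $r$.
\end{thm}

\begin{proof}
Write $B^+(v,n)$ for the balls of $\Gamma^+$. We make three searches. Each tests a condition that is decidable by Lemma~\ref{lem:eff}(i), since $G$ has finitely many orbits.

\emph{Search 1.} For one frame $f_i$ of each type, find a tuple $u_i$ of vertices, starting with $f_i(y)$ for some $y\in Y_i$, such that every $g\in G$ fixing $u_i$ fixes $f_i$. If there is none, compactness gives a non-trivial element of $G$ that acts trivially on $\Gamma$.

We now identify a frame $f$ of type $i$ with the finite object
\[
\bigl(i,\ \{gu_i : g\in G,\ gf_i=f\}\bigr).
\]
This coding is computable, injective and $G$-equivariant. The vertices that occur in it form the \emph{support} of $f$, and a vertex is its own support. Any injective map defined on the support of $f$ can now be applied to $f$.

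\emph{Search 2.} Find $m>\max(\ell,r)$ such that, for every vertex $v$, every label-preserving homomorphism $B^+(v,m)\to\Gamma^+$ agrees on $B(v,r)$ with an element of $G$. This succeeds by compactness, because every endomorphism of $\Gamma^+$ is in $G$. Then compute $k\ge r$ such that, for every $v$, all the elements of $B^+(v,m+1)$ have their support in $B(v,k)$.

\emph{Search 3.} Find $R\ge3k$ such that every isomorphism between two balls of radius $R-2k$ of $\Gamma$ agrees, on the concentric ball of radius $k$, with an element of $G$. By compactness this succeeds if $G\to\Aut(\Gamma)$ is onto.

So all three searches succeed if $\Sc$ is full. Conversely, suppose that they succeed. The coding shows that $G$ acts faithfully on $\Gamma$. By Search~3, an automorphism of $\Gamma$ maps coded frames to coded frames and preserves the labeled arcs, so it belongs to $G$ by Lemma~\ref{lem:ext}. Hence $\Sc$ is full.

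Let $X$ be $R$-locally $\Gamma$. A \emph{chart} at $x\in V(X)$ is an isomorphism $\varphi:B(v,R)\to B(x,R)$. If $\psi:B(w,R)\to B(x',R)$ is another chart and $d(x,x')\le2k$, then $\varphi^{-1}\psi$ restricts to an isomorphism between balls of radius $R-2k$. By Search~3,
\begin{equation}\label{eq:trans}
\psi=\varphi g\ \text{ on } B(w,k),\ \text{ for some } g\in G.
\end{equation}
Let $X^+$ be the union, over all charts, of the labeled graphs $\varphi(B^+(v,m+1))$.

We claim that each chart $\varphi$ maps $B^+(v,m)$ isomorphically onto the ball of radius $m$ around $x$ in $X^+$. Let $z\in B^+(v,m)$, and consider an arc of $X^+$ at $\varphi(z)$, coming from a chart $\psi$ at $x'$. The support of $\varphi(z)$ is within distance $k$ of both $x$ and $x'$. So (\ref{eq:trans}) applies, and shows that this arc is the image under $\varphi$ of an arc at $z$. Since $\varphi$ is injective, the claim follows.

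Moreover, each frame $\varphi(f)$ of $X^+$ is adjacent to a vertex of $X$. To see this, take $f(y)$ in the support of $f$, with $y$ as in Search~1, and compare $\varphi$ with a chart at $\varphi(f(y))$ by (\ref{eq:trans}). Thus $X^+$ is $\ell$-locally $\Gamma^+$, and it is an $\Sc$-structure.

Lemma~\ref{lem:ext} gives a morphism $p:\Gamma^+\to X^+$. For a vertex $v$ and a chart $\varphi$ at $p(v)$, the map $\varphi^{-1}p$ is a label-preserving homomorphism on $B^+(v,m)$. By Search~2 it agrees on $B(v,r)$ with an element of $G$. So $p$ maps $B(v,r)$ isomorphically onto $B(p(v),r)$, and it restricts to the required covering.
\end{proof}

\begin{cor}[Isomorphism checking]\label{cor:iso}
Given a full scheme $\Sc$ and any scheme $\Sc'$, one can decide whether $\Gamma(\Sc)$ and $\Gamma(\Sc')$ are isomorphic.
\end{cor}

\begin{proof}
Compute $r$ such that $\Gamma(\Sc')$ is $r$-simply connected, and then $R$ for $\Sc$ and $r$. Test whether $\Gamma(\Sc')$ is $R$-locally $\Gamma(\Sc)$, which involves finitely many balls. If not, the graphs are not isomorphic. If so, the covering of Theorem~\ref{thm:rigid} lifts the closed walks of length at most $r$ to closed walks, so it is an isomorphism.
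\end{proof}

\subsection{Sketches}

The branch vertices of a subdivision can be arbitrarily far apart, so it is not clear how a finite computation can exclude a minor. We first solve this problem for one infinite piece with finite graphs attached to it.

A \emph{flat graph} is a graph $Y$ together with a plane graph $Y_0$ on a subset of its vertices, the \emph{core}. We require that two core vertices be adjacent in $Y_0$ whenever they are joined in $Y$ by a path with no inner vertex in the core. A path of $Y$ then \emph{projects} to a path of $Y_0$ by skipping the other vertices, and disjoint paths have disjoint projections. Balls of a flat graph are taken in $Y\cup Y_0$. Their isomorphisms must preserve the core, both sets of edges, and the cyclic order of the edges of $Y_0$ at each vertex.

A connected flat graph $Q$ is \emph{periodic} under a surface group $N$ if:
\begin{itemize}
\item $N$ acts freely on $Q$ and $Q_0$, with finitely many orbits of vertices and edges;
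\item deleting the core from $Q$ leaves only finite components;
\item $Q_0$, with its action, is the lift to the universal cover of a finite graph drawn in a closed orientable surface with fundamental group $N$.
\end{itemize}
Such a graph is one-ended, as $N$ is.

\begin{lem}[Flattening]\label{lem:flat}
Let a connected graph $Q$ be given with a free action of a surface group $N$ that has finitely many orbits of vertices and edges. There is a search for a flat structure on $Q$, periodic under a subgroup of index at most two, which succeeds whenever $Q$ has no $K_\infty$ minor.
\end{lem}

\begin{proof}
Take the decomposition of Lemma~\ref{lem:decomp}(i). The one-ended group $N$ acts on its tree with finite edge stabilizers, so it fixes a node $t$, by Stallings' theorem. The bag $V_t$ is $N$-invariant, so all vertices are within bounded distance of it. The components of $Q-V_t$ have finite neighborhoods, and are therefore finite. Let $Q_0$ be the torso at $t$. It is planar and $3$-connected, and it is one-ended because $N$ is. Draw it as in Theorem~\ref{thm:known}(d). The orientation-preserving elements of $N$ form a discrete torsion-free surface group of isometries, whose quotient is the required surface.

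To find such a structure, enumerate the subgroups $N'$ of index at most two, the $N'$-invariant cores and graphs $Q_0$ with finite quotient, and the rotation systems on $Q_0/N'$. Check that the components outside the core are finite and that $Q_0$ has the required edges. Check also that the faces of $Q_0/N'$ lift to closed walks, and that they form a surface of the same genus as $N'$. These conditions are semi-decidable. They hold for the structure above, whose quotient fills the surface because $Q_0$ is connected. When they hold, the covering $Q_0\to Q_0/N'$ gives a surjection from the fundamental group of the surface onto $N'$. Surface groups are Hopfian, so this is an isomorphism, and the structure is periodic.
\end{proof}

\begin{lem}[Routing]\label{lem:route}
Let $Q$ be flat and periodic under $N$. For $1\le i\le s$, let $K_i$ be a finite set of vertices, and $W_i$ a finite set of core vertices outside $K_i$, called \emph{exits}. Suppose that $Q-K_i$ contains disjoint rays starting at the exits in $W_i$. Let $\tau_i$ be a tree of $Q_0$ whose vertices are the core vertices of $K_i\cup W_i$, and in which the exits are leaves.

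Let $L$ be a plane multigraph on $\{1,\dots,s\}$ whose half-edges at $i$ are the exits in $W_i$, in their cyclic order around $\tau_i$. Then there are $g_1=1,g_2,\dots,g_s\in N$ such that the sets $g_i(K_i\cup W_i)$ are disjoint, and $Q-\bigcup_i g_iK_i$ contains disjoint paths that join the translated exits in pairs as prescribed by the edges of $L$.
\end{lem}

\begin{proof}
\emph{Coordinates.} Give the surface a metric of constant curvature. An element $g\ne1$ of $N$ is a translation of some length $\lambda$ along a line. Fermi coordinates along this line identify the universal cover with $\mathbb R^2$ by an oriented $1$-Lipschitz homeomorphism, under which $g$ is the translation by $(\lambda,0)$. (The hyperbolic metric reads $\cosh^2(u)\,dt^2+du^2$ in these coordinates.) We measure Euclidean distances from now on. Place each vertex outside the core, equivariantly, at the position of a nearest core vertex.

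Choose a compact fundamental domain $\Delta$, and a finite connected subgraph $C$ of $Q$ such that $\nu C$ meets $C$ whenever $\nu\Delta$ meets $\Delta$, for $\nu\in N$. The \emph{shadow} of a set $\gamma\subseteq\mathbb R^2$ is the union of the graphs $\nu C$ such that $\nu\Delta$ meets $\gamma$. Shadows commute with $g$, and connected sets have connected shadows. For some constant $\delta$, the shadow of any $\gamma$ lies within distance $\delta$ of $\gamma$, and so do the edges of $Q_0$ at its vertices.

\emph{Straightening the rays.} Fix $i$ and put $k=|W_i|$. Take $k$ distinct half-lines from the origin. Their remote tails have disjoint shadows that avoid $K_i$ and contain rays $\sigma_1,\dots,\sigma_k$. Since $Q$ is one-ended, each given ray is joined to each $\sigma_b$ by $k$ disjoint paths avoiding $K_i$. Form a finite graph from these paths and from initial segments of the given rays that contain their ends. Add initial segments of the $\sigma_b$, so long that the rest of each $\sigma_b$ avoids this graph.

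A set of fewer than $k$ vertices misses a given ray, some $\sigma_b$, and a path between them. So it does not separate $W_i$ from the last vertices of the added segments. Menger's theorem gives \emph{new rays} in $Q-K_i$, which are disjoint, start at the exits, and end with the tails of the $\sigma_b$. This assigns a half-line to each exit. The projections of the new rays are disjoint and meet $\tau_i$ only at the exits, so the assignment preserves the cyclic order.

Choose $\varrho$ so that the following holds for every $i$. The set $K_i\cup W_i$ lies in the disc of radius $\varrho$ about the origin. Outside this disc, each new ray stays within $\delta$ of its half-line. Outside the disc of radius $\varrho-\delta$, the half-lines are more than $2\delta$ apart.

\emph{Drawing $L$.} Draw $L$ with polygonal edges and with vertex $i$ at a point $(a_i,0)$, where the $a_i$ are integers and $a_1=0$. As the cyclic orders agree, we can make each half-edge start in the direction of its half-line. Dilate the drawing by $n\lambda$, for a large integer $n$, and put $g_i=g^{na_i}$. Remove a segment of length $\varrho+2\delta$ from both ends of each edge. The remaining arcs are more than $2\delta$ apart. So their shadows are disjoint, and they avoid the discs of radius $\varrho$ about the vertices of $L$.

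Each translated new ray reaches the shadow of its own arc within a number of steps independent of $n$, and we stop it there. For large $n$ the resulting paths are disjoint and avoid all the sets $g_iK_i$. By the choice of $\varrho$, none meets the shadow of another arc. So each edge of $L$ gives a connected subgraph, made of one shadow and two paths, that contains its two exits. These subgraphs are disjoint, and they contain the required paths.
\end{proof}

\begin{lem}[Sketches]\label{lem:sketch}
Let $Q$ be a periodic flat graph, $x$ a tuple of distinct vertices of $Q$, and $Z$ a finite set of vertices and edges, empty if $x$ is empty. Given a finite graph $H$ with a tuple $z$ of distinct \emph{roots}, one can decide whether $Q-Z$ contains a subdivision of $H$ in which $z$ is sent to $x$.
\end{lem}

\begin{proof}
A positive answer is semi-decidable, so we look for a finite certificate of a negative one. We call all the vertices of $H$ branch vertices. If $x$ is not empty, let $n$ be so large that $x$ and $Z$ lie in $B(x_1,n)$.

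An \emph{$n$-sketch} is a finite flat graph containing a subdivision $M$ of $H$, with an isomorphism $\theta_b$ from the ball of radius $n$ around each branch vertex $b$ onto a ball of radius $n$ of $Q$. If there are roots, we require that $\theta_{z_1}$ send $z$ to $x$, and send no vertex or edge of $M$ into $Z$.

Call a set of vertices \emph{closed} if it contains all the neighbors of its non-core vertices. Suppose that $Q-Z$ contains the required subdivision. Let $U$ be the smallest closed set containing the balls of radius $n+1$ around the branch vertices, and keep the flat graph induced by $U$. Each excursion of the subdivision outside $U$ has both ends in the core. Replace it by a path of length two through a new core vertex, drawn alongside its projection. This does not change the balls of radius $n$ around the branch vertices. So we get an $n$-sketch whose order is at most a computable number $b(n)$.

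The absence of an $n$-sketch of order at most $b(n)$ is thus a finite certificate. To prove that the search for one succeeds, we assume that there are $n$-sketches $(Y_n,M_n)$ for all large $n$, and construct the subdivision in $Q-Z$.

Pass to a subsequence along which the distance between any two branch vertices is constant or tends to infinity. This splits the branch vertices into classes $1,\dots,s$, with the roots in class $1$. For each class, use the map $\theta_b$ of one of its members, taking $b=z_1$ for the class of the roots. Compose the other maps with suitable elements of $N$ and pass to a further subsequence. We may then assume that the images of the branch vertices of class $i$ are constant, and that the images of $M_n$ converge to a subgraph $M^i$ of $Q$. All the other vertices of $M^i$ have degree two.

Let $U_i$ be a finite closed set that contains these branch vertices, and also $Z$ with the ends of its edges if $i=1$. Choose it so that its core vertices induce a non-empty connected subgraph of $Q_0$. Follow $M^i$ along an edge that leaves $U_i$. We either return to $U_i$ or trace a ray that never does. The \emph{exit} of such a ray is its first core vertex outside $U_i$. Let $W_i$ be the set of exits. Let $K_i$ consist of $U_i$, the returning paths, and the vertices of the rays that precede their exits. Projecting these paths gives a tree $\tau_i$ as in Lemma~\ref{lem:route}.

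For large $n$, the sketch $Y_n$ contains disjoint copies of the sets $K_i\cup W_i$ with their trees, on which $M_n$ agrees with $M^i$. Outside the copies of the $K_i$, the graph $M_n$ consists of disjoint paths joining the exits in pairs. Project these paths and contract each tree to a point. The result is a plane multigraph $L$ as in Lemma~\ref{lem:route}.

Now translate by $g_i$ the vertices of $M^i$ in $K_i$ and their incident edges in $M^i$. Together with the paths given by Lemma~\ref{lem:route}, they form a subdivision of $H$. It has the prescribed roots and avoids $Z$, because $g_1=1$ and $Z$ lies in $K_1$.
\end{proof}

\subsection{Folios}

\begin{thm}[Minor checking]\label{thm:minor}
Given a scheme $\Sc$ and a finite graph $H$, one can decide whether $H$ is a minor of $\Gamma=\Gamma(\Sc)$.
\end{thm}

\begin{proof}
A positive answer is semi-decidable, and the answer is positive if $\Gamma$ has a $K_\infty$ minor. So it is enough to give a procedure that is correct whenever it stops, and that stops whenever $\Gamma$ has no $K_\infty$ minor.

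The graph $H$ is a minor of $\Gamma$ if and only if $\Gamma$ contains a subdivision of a member of a computable finite list of graphs. Let $h$ bound their orders. The \emph{folio} of a graph with a tuple of roots is the finite set of rooted graphs, with at most $h$ other vertices, of which it contains a subdivision with the prescribed roots.

Suppose that a subgraph meets the rest of a graph, and its roots, only in a tuple $x$. Replacing it by a graph whose folio at $x$ is at least as large does not decrease the folio of the whole graph. Indeed, the trace of a subdivision on the subgraph is a subdivision of a member of its folio. Since subdivisions are finite, we may make infinitely many such replacements at once.

For a color $c$, take frames $f\sim_c f'$. Let $B_c$ be the union of the copies on the side of $f'$, rooted at $f(x_c)$. Up to isomorphism, it does not depend on the linked pair. For an integer $n$, define three families of graphs:
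\begin{itemize}
\item $D_c$ is the finite subgraph of $B_c$ induced by the vertices at distance at most $n$ from the roots;
\item $Q_i$ is $P_i$ with a copy of $D_c$ glued at every port of every color $c$;
\item $Q'_c$ is $Q_{i(\bar c)}$ without the copy at the port $F_{\bar c}$, rooted at $x_{\bar c}$.
\end{itemize}
Then $Q_i$ is isomorphic to a subgraph of $\Gamma$, and $Q'_c$ to a rooted subgraph of $B_c$. Take $n$ at least as large as the lengths of the paths that witness the connectedness of $\Gamma$ in Lemma~\ref{lem:eff}. Then $Q_i$ is connected.

If $A_i$ is finite, so is $Q_i$. Otherwise a surface subgroup of finite index in $A_i$ acts freely on the vertices and ports of $P_i$. We make the gluings equivariantly, so that it acts freely on $Q_i$. If $\Gamma$ has no $K_\infty$ minor, Lemma~\ref{lem:flat} finds a periodic flat structure on $Q_i$. Lemma~\ref{lem:sketch} then computes the folios of the $Q_i$, with no roots, and of the $Q'_c$.

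Increase $n$ until, for every $c$, the folio of $Q'_c$ is contained in that of $D_c$. This happens at the latest when each $D_c$ has the same folio as $B_c$.

Suppose that the inclusions hold. Let $B_c^j$ be the union of the copies of $B_c$ at depth less than $j$, with $B_c^0$ reduced to the roots. The graph $B_c^{j+1}$ is obtained from $Q'_c$ by replacing each copy of a graph $D_{c'}$ by $B_{c'}^j$. By induction on $j$, the folio of $B_c^j$ is therefore contained in that of $D_c$. Every finite subgraph of $B_c$ lies in some $B_c^j$, so $B_c$ and $D_c$ have the same folio. Hence $\Gamma$ has the same folio as $Q_1$, from which we read the answer.
\end{proof}

\section{Combinatorial approach}

\begin{thm}[Enumeration]\label{thm:enum}
Given a non-empty finite set $\Hc$ of finite graphs, one can enumerate the quasi-transitive graphs with no minor in $\Hc$, each exactly once up to isomorphism, along with a full gluing scheme for each. The enumeration can be restricted to the transitive graphs of any given degree.
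\end{thm}

\begin{proof}
Enumerate the schemes, and run the test for fullness of Theorem~\ref{thm:rigid} on all of them in parallel. When a scheme is found to be full, discard it if its graph has a minor in $\Hc$ (Theorem~\ref{thm:minor}), or is isomorphic to a graph already output (Corollary~\ref{cor:iso}). Otherwise output it.

A graph with no minor in $\Hc$ has no $K_\infty$ minor, so by Theorem~\ref{thm:exist} none is missed. For a full scheme, Lemma~\ref{lem:eff}(i) computes the orbits of $\Aut(\Gamma)$ and their degrees, which gives the last assertion.
\end{proof}

\begin{cor}[Cayley checking]\label{cor:cayley}
Given a full gluing scheme, one can decide whether its graph is a Cayley graph, and compute a finite list of presentations of all the groups having it as a Cayley graph.
\end{cor}

\begin{proof}
We may assume that $\Gamma$ is transitive, of degree $d$. Compute $r\ge2$ such that $\Gamma$ is $r$-simply connected, and then $R$ as in Theorem~\ref{thm:rigid}. A \emph{labeling} numbers the oriented edges leaving each vertex from $1$ to $d$. It is a \emph{$\beta$-labeling} if all its balls of radius $r$ are isomorphic to the labeled ball $\beta$. There are finitely many candidates for $\beta$, and every presentation of $\Gamma$ as a Cayley graph gives a $\beta$-labeling for one of them.

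Conversely, suppose that $\Gamma$ has a $\beta$-labeling. Let $\Lambda_\beta$ be the group generated by the labels, whose relators are the words of length at most $r$ that give closed walks at the root of $\beta$. Its Cayley graph covers $\Gamma$, and the closed walks of length at most $r$ lift to closed walks. So this Cayley graph is the labeled graph $\Gamma$. It remains to decide, for each $\beta$, whether $\Gamma$ has a $\beta$-labeling.

Non-existence is semi-decidable by compactness. For existence, we claim that $\Gamma$ has a $\beta$-labeling if and only if some finite connected graph $X$ that is $R$-locally $\Gamma$ has one. Given $X$, pull its labels back by the covering of Theorem~\ref{thm:rigid}.

In the other direction, $\Lambda_\beta\le\Aut(\Gamma)=G$ acts freely and transitively on the vertices. So it acts on $T$ without inversion, with finite edge stabilizers and finite quotient. The stabilizer of a node embeds in the group $A_i$ of its piece, and basic groups are residually finite. Residual finiteness is preserved by amalgams and HNN extensions over finite subgroups~\cite{Bau,BT}. So $\Lambda_\beta$ is residually finite, and the Cayley graph of a suitable finite quotient serves as~$X$.
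\end{proof}

\begin{cor}[Extension of a ball]
Given $\Hc$ as above, $n\ge1$ and a finite rooted graph $B$, one can decide whether $B$ is the ball of radius $n$ of a transitive graph with no minor in $\Hc$.
\end{cor}

\begin{proof}
A positive answer is semi-decidable by Theorem~\ref{thm:enum}. Let $d$ be the degree of the root of $B$. For $m>n$, consider the rooted graphs of radius at most $m$ and degrees at most $d$ that have no minor in $\Hc$ and have $B$ as their ball of radius $n$. Test whether, in one of them, the root and its neighbors all have isomorphic balls of radius $m-1$.

If the test fails for some $m$, the answer is negative. Otherwise compactness gives a connected graph with ball $B$ and no minor in $\Hc$, in which every neighbor of the root lies in the orbit of the root. Such a graph is transitive.
\end{proof}

\section*{Discussion}

Our searches stop by compactness, and we give no explicit bound on the radius $R$ or on any running time. In the TLF-planar case, Renault's description is also more explicit than ours: it consists of finitely many labeling schemes for each degree, with numerical parameters. We do not obtain such a parametrization for the larger classes.

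A natural further class consists of the quasi-transitive graphs that are only quasi-isometric to a minor-excluded graph. MacManus~\cite{Mac26} recently proved that they are quasi-isometric to planar graphs. Their one-ended pieces may have infinite vertex stabilizers, so our frames do not apply, and we do not know whether these graphs can be enumerated without repetition.

\end{document}
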